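\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\title{Lorentzian solvmanifolds without weakly closed geodesics}
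\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact Lorentzian manifolds of every dimension $n\ge5$ on which no geodesic closes up smoothly, even after reparametrisation. The examples are solvmanifolds, and we show that within this class the dimension cannot be lowered. We also obtain geodesically complete compact pseudo-Riemannian manifolds without closed geodesics, in every signature $(r,s)$ with $r,s\ge 2$ and $r+s\ge 8$.
\end{abstract}

\maketitle

\section{Introduction}

A non-constant geodesic $c$ of a pseudo-Riemannian manifold $(M,g)$ is called {\em weakly closed} if there exist $t_1<t_2$ and $\kappa>0$ such that
\begin{equation}\label{eq:wc}
c(t_2)=c(t_1),\qquad \dot c(t_2)=\kappa\,\dot c(t_1),
\end{equation}
and {\em closed} if this holds with $\kappa=1$. The weakly closed geodesics are thus those whose trajectory is a smoothly closed curve. Since $g(\dot c,\dot c)$ is constant, the two notions can differ only for lightlike geodesics.

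Every compact Riemannian manifold has a closed geodesic \cite{LF}. The variational proof breaks down for indefinite metrics, and the Lorentzian problem has been studied since the 1970s. Tipler \cite{Ti} and Galloway \cite{Ga84} found closed timelike geodesics under additional hypotheses, and Flores, Javaloyes and Piccione \cite{FJP} did so in the presence of a suitable Killing field. Galloway \cite{Ga86} proved that every compact Lorentzian surface has a weakly closed geodesic, which can be taken timelike or lightlike (see also Suhr \cite{Su}). In the same paper he gave a 3-dimensional example in which only spacelike geodesics close up.

More recently, Allout, Belkacem and Zeghib \cite{ABZ}, whose terminology we follow, discovered compact Lorentzian manifolds without closed geodesics among the quotients of 3-dimensional Lie groups. On these quotients, however, some lightlike geodesics do trace out closed curves, and fail to be periodic only because $\kappa\neq1$. In particular the metrics are incomplete. This leaves two questions which, to our knowledge, have remained open:
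\begin{enumerate}
\item[(Q1)] Does every compact Lorentzian manifold have a weakly closed geodesic?
\item[(Q2)] Does every geodesically complete compact pseudo-Riemannian manifold have a closed geodesic?
\end{enumerate}
We show that the answer to both is negative. The simplest counterexample to (Q1) is a compact quotient of $(0,\infty)\times\R^4$ with the metric
\begin{equation}\label{eq:five}
2\,d\rho\,dx_0+dy^2+\frac1\rho\left(e^{2y}dx_1^2+e^{-2y}dx_2^2\right).
\end{equation}

The construction comes from conformal geometry. Andrada, del Barco and Moroianu \cite{ABM} described the unimodular solvable Lie algebras carrying locally conformally product (LCP) structures. Each of them is obtained from a non-unimodular Lie algebra by adding an abelian ideal, the flat space, which is dilated so as to cancel the trace form. The rate of dilation is the Lee form $\theta$, and the Weyl connection acts on the flat space by the adjoint representation. We take such an algebra with a flat line, and choose a metric for which this line is lightlike and dual to $\theta$. The Levi-Civita connection then acts on the line as the Weyl connection did, so a geodesic loop transverse to $\ker\theta$ cannot close up with its initial velocity.

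Compact quotients with a dilated parallel lightlike line have appeared before, for instance in the Lorentz--Sol geometry of Dumitrescu and Zeghib \cite{DZ} and in the examples of Derdzinski and Terek \cite{DT}. These are torus bundles over a circle. Ours are torus bundles over a 2-torus, with lattices given by units of number fields as in \cite{OT} and \cite{Fl}. A weakly closed geodesic transverse to $\ker\theta$ is forced to follow one particular direction in the base, and the second dimension allows us to make this direction irrational.

Section 2 contains the geodesic equations on the Lie groups that we use. In Section 3 we introduce the lightlike version of the construction of \cite{ABM}, and in Section 4 we produce the lattices.

In Section 5 we answer (Q1) in every dimension $n\ge5$, and obtain the same result in every indefinite signature (Theorem \ref{teo:A}). In Section 6 we answer (Q2), in signature $(2,4)$ and in all signatures $(r,s)$ with $r,s\ge2$ and $r+s\ge8$ (Theorem \ref{teo:B}).

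In Section 7 we prove that every pseudo-Riemannian solvmanifold of dimension at most 4 has a weakly closed geodesic (Theorem \ref{teo:C}). We do not decide (Q1) for arbitrary metrics in dimensions 3 and 4, nor (Q2) for Lorentzian metrics.

\medskip

\section{Geodesics on pseudo-Riemannian solvmanifolds}

\subsection{Pseudo-Riemannian solvmanifolds}

A metric of signature $(r,s)$ has $r$ negative and $s$ positive directions, and is Lorentzian if $r=1$. For linear forms $\alpha,\beta$ we write $\alpha\beta:=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. We first recall a standard fact.

\begin{lm}\label{lm:complete}
On a geodesically complete manifold, every weakly closed geodesic is closed.
\end{lm}

\begin{proof}
By \eqref{eq:wc} and the uniqueness of geodesics, $c(t_2+t)=c(t_1+\kappa t)$ for all $t\in\R$. If $\kappa\ne1$, there is some $t$ with $t_2+t=t_1+\kappa t$. Differentiating at this point gives $\dot c=\kappa\dot c$, so $c$ is constant, a contradiction.
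\end{proof}

By a {\em pseudo-Riemannian solvmanifold} we mean a quotient $\Gamma\bs G$ of a simply connected solvable Lie group by a lattice (a discrete co-compact subgroup), with the metric induced by a left invariant metric $g$. We identify left invariant tensors with tensors on the Lie algebra $\mg$. The Levi-Civita connection is given by the Koszul formula
\begin{equation}\label{eq:koszul}
2g(\nabla_xy,z)=g([x,y],z)-g([x,z],y)-g([y,z],x)\qquad\forall\;x,y,z\in\mg.
\end{equation}

\subsection{Geodesics on semidirect products}\label{ss:semi}

Let $V$ be a real vector space and $\ma\subset\gl(V)$ an abelian subalgebra. The simply connected group with Lie algebra $\mg=\ma\ltimes V$ is $G=\ma\times V$, with product
$$(b,v)(b',v')=(b+b',\,v+e^bv').$$
Two lattices $\Lambda\subset\ma$ and $L\subset V$ will be called {\em compatible} if $e^\lambda L=L$ for all $\lambda\in\Lambda$. In this case $\Gamma:=\Lambda\ltimes L$ is a lattice in $G$, and $\Gamma\bs G$ is a torus bundle over the torus $\ma/\Lambda$.

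Fix a non-degenerate symmetric bilinear form $g$ on $\mg$. The velocity of a curve $c=(b,v)$ in $G$, left translated to the identity, is
$$X:=\dot b+X_V\in\mg,\qquad\hbox{where}\qquad X_V:=e^{-b}\dot v\in V.$$
We set $\pi:=g(X,\cdot)|_\ma\in\ma^*$ and $P:=g(X,\cdot)|_V\in V^*$. Note that $X$ is a linear function of $(\pi,P)$.

\begin{pro}\label{pro:geod}
The curve $c$ is a geodesic if and only if there is a constant $p\in V^*$ such that
\begin{equation}\label{eq:geod}
P=p\circ e^{b}\qquad\hbox{and}\qquad\dot\pi(z)=-P(zX_V)\qquad\forall\;z\in\ma.
\end{equation}
\end{pro}

\begin{proof}
These are the Euler--Lagrange equations of $\frac12g(X,X)$. Indeed, this Lagrangian does not depend on $v$, and its derivatives with respect to $\dot v$ and $\dot b$ are $P\circ e^{-b}$ and $\pi$. As $\ma$ is abelian, its derivative with respect to $b$ in the direction $z$ is $-g(X,zX_V)$.
\end{proof}

\begin{lm}\label{lm:close}
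Let $\Lambda$ and $L$ be compatible lattices, and let $c=(b,v)$ be a non-constant geodesic of $G$ whose projection to $\Gamma\bs G$ satisfies \eqref{eq:wc}. Then there exist $\lambda\in\Lambda$ and $\ell\in L$ such that
\begin{equation}\label{eq:close}
b(t_2)=\lambda+b(t_1),\qquad v(t_2)=\ell+e^\lambda v(t_1),\qquad X(t_2)=\kappa X(t_1).
\end{equation}
Moreover:
\begin{enumerate}
\item $p\circ e^\lambda=\kappa p$;
\item if $p=0$ and $\lambda=0$, then $b$ is constant, $X$ is a constant non-zero vector of $V$, and $\ell=(t_2-t_1)e^bX$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $(\lambda,\ell)\in\Gamma$ be the element which maps $c(t_1)$ to $c(t_2)$. Then \eqref{eq:close} is a restatement of \eqref{eq:wc}. It implies $P(t_2)=\kappa P(t_1)$, which is (1) by \eqref{eq:geod}.

If $p=0$, then \eqref{eq:geod} shows that $P=0$ and $\pi$ is constant. Hence $X$ is constant, and so is $\dot b$. If also $\lambda=0$, then $\dot b=0$, and (2) follows by integrating $\dot v=e^bX$.
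\end{proof}

\medskip

\section{Lightlike flat lines}

The trace form of a Lie algebra $\mh$ is $H^\mh(x):=\tr(\ad_x)$; it vanishes on $[\mh,\mh]$. According to \cite[Proposition 4.3 and Theorem 5.3]{ABM}, the unimodular solvable LCP Lie algebras with 1-dimensional flat space $\mmu=\R u$ are the semidirect products
\begin{equation}\label{eq:lcp}
\mg=\mh\ltimes\R u,\qquad[x,u]=\theta(x)u\quad\forall\;x\in\mg,
\end{equation}
where $\mh$ is solvable and non-unimodular, and $\theta:=-H^\mh$ is extended by $\theta(u)=0$. The metric there is positive definite with $u\perp\mh$, and the Weyl connection satisfies $\nabla^\theta_xu=\theta(x)u$. We now obtain the same identity for the Levi-Civita connection of an indefinite metric. Let $\eta\in\mg^*$ be defined by $\eta(u)=1$ and $\eta|_\mh=0$.

\begin{pro}\label{pro:null}
Let $\mg$ be as in \eqref{eq:lcp}. Let $h$ be a symmetric bilinear form on $\mg$ such that $h(u,\cdot)=0$, and whose restriction to $\mh\cap\ker\theta$ is non-degenerate of signature $(r-1,s-1)$. Then
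$$g:=2\,\theta\eta+h$$
is a metric of signature $(r,s)$, and
$$g(u,\cdot)=\theta,\qquad\nabla_xu=\theta(x)u\qquad\forall\;x\in\mg.$$
\end{pro}

\begin{proof}
The identity $g(u,\cdot)=\theta$ is immediate. The subspace $\mh\cap\ker\theta$ is non-degenerate for $g$, and its orthogonal complement is a plane containing $u$. On this plane $g(u,u)=0$ and $g(u,\cdot)\neq0$, so its signature is $(1,1)$. Finally, since $\theta$ vanishes on $[\mg,\mg]$, \eqref{eq:koszul} gives
$$2g(\nabla_xu,z)=\theta(x)\theta(z)-\theta([x,z])+\theta(z)\theta(x)=2\theta(x)g(u,z)$$
for all $x,z\in\mg$.
\end{proof}

\begin{cor}\label{cor:dich}
Let $(\mg,g)$ be as in Proposition $\ref{pro:null}$, let $\Gamma$ be a lattice in the corresponding simply connected group $G$, and let $c$ be a geodesic of $\Gamma\bs G$ satisfying \eqref{eq:wc}. Then either $\theta(\dot c)$ vanishes identically, or
$$\kappa=\exp\int_{t_1}^{t_2}\theta(\dot c)\,dt\neq1.$$
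\end{cor}

\begin{proof}
The function $f:=\theta(\dot c)=g(u,\dot c)$ satisfies $\dot f=g(\nabla_{\dot c}u,\dot c)=f^2$. If it is not identically zero, it has no zeros. Then $\kappa=f(t_2)/f(t_1)=\exp\int_{t_1}^{t_2}f\,dt$, and the integral is non-zero.
\end{proof}

\medskip

\section{Lattices}

We will use Dirichlet's unit theorem in the following form \cite[Chapter I, \S 7]{Ne}. If a number field $K$ has $N$ archimedean places, its unit group has rank $N-1$, and the logarithmic embedding maps it with finite kernel onto a lattice of the trace-zero hyperplane of $\R^N$. Recall also that the ring of integers $\mathcal O_K$ is a lattice in $K\otimes_\Q\R$, preserved by multiplication by units. The next lemma is classical.

\begin{lm}\label{lm:field}
For every $d\ge3$ there is a totally real number field $K$ of degree $d$ whose only subfields are $\Q$ and $K$.
\end{lm}

\begin{proof}
Choose a monic $f_0\in\Z[T]$ of degree $d$ which is irreducible modulo 2, and is the product of $T$ and an irreducible polynomial modulo 3. For a positive integer $N$ set
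$$f:=\prod_{j=1}^d(T-6Nj)+(f_0-T^d),$$
so that $f\equiv f_0$ modulo 6. At the points $3N(2j+1)$, $0\le j\le d$, the product alternates in sign and has absolute value at least $(3N)^d$, whereas $f_0-T^d$ is $O(N^{d-1})$. Hence $f$ has $d$ real roots for $N$ large.

The polynomial $f$ is irreducible, and by Dedekind's theorem on reduction modulo a prime its Galois group contains a $(d-1)$-cycle. This group is therefore doubly transitive on the roots, so the stabiliser of a root is a maximal subgroup. We can thus take $K:=\Q[T]/(f)$.
\end{proof}

\begin{pro}\label{pro:lat1}
Let $d\ge3$ and $\eps_1,\ldots,\eps_{d-1}\in\{\pm1\}$. There exist a $2$-dimensional space $\ma$ of trace-free diagonal matrices $z=\diag(w_0(z),\ldots,w_{d-1}(z))$ and compatible lattices $\Lambda\subset\ma$, $L\subset\R^d$ such that:
\begin{enumerate}
\item for every $\lambda\in\Lambda\setminus\{0\}$, the numbers $w_i(\lambda)$ are non-zero and pairwise distinct;
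\item every $\ell\in L\setminus\{0\}$ has all its coordinates non-zero;
\item there is $z_1\in\ma$ with $\eps_iw_i(z_1)>0$ for $1\le i\le d-1$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\sigma_0,\ldots,\sigma_{d-1}$ be the real embeddings of a field $K$ as in Lemma \ref{lm:field}, and let $L$ be the image of $\mathcal O_K$ under $(\sigma_0,\ldots,\sigma_{d-1})$. Then (2) holds.

As $\alpha$ runs through the units, the vectors $(\log|\sigma_i(\alpha)|)_{1\le i\le d-1}$ form a lattice in $\R^{d-1}$, which meets every open orthant. Thus some unit $\alpha_1$ satisfies $\eps_i\log|\sigma_i(\alpha_1)|>0$ for all $i\ge1$. Since $d-1\ge2$, there is a unit $\alpha_2$ multiplicatively independent of $\alpha_1$. After squaring them, we may assume that all conjugates of $\alpha_1$ and $\alpha_2$ are positive. The matrices
$$z_j:=\diag(\log\sigma_0(\alpha_j),\ldots,\log\sigma_{d-1}(\alpha_j)),\qquad j=1,2,$$
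are trace-free and linearly independent. Set $\ma:=\R z_1\oplus\R z_2$ and $\Lambda:=\Z z_1\oplus\Z z_2$. Then $\Lambda$ and $L$ are compatible and (3) holds.

For $\lambda\in\Lambda\setminus\{0\}$ we have $e^{w_i(\lambda)}=\sigma_i(\alpha)$ for a unit $\alpha\ne\pm1$. This unit is irrational, hence generates $K$. Its conjugates are therefore pairwise distinct and different from 1, which proves (1).
\end{proof}

The lattices needed for the complete examples come from units of relative norm one.

\begin{pro}\label{pro:lat2}
Let $2\le m\le k\le d$ and $V=V_1\oplus\cdots\oplus V_d$, with $V_j=\R^2$. There exist an $m$-dimensional abelian subalgebra $\ma\subset\gl(V)$ preserving each $V_j$, and compatible lattices $\Lambda\subset\ma$, $L\subset V$, such that:
\begin{enumerate}
\item each $z\in\ma$ acts on $V_j$ by $\diag(w_j(z),-w_j(z))$ for $j\le k$, and by a skew-symmetric matrix for $j>k$;
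\item $w_1,\ldots,w_m$ form a basis of $\ma^*$;
\item for every $\lambda\in\Lambda\setminus\{0\}$ the map $e^\lambda-\Id$ is invertible, and in particular $w_j(\lambda)\neq0$ for $j\le k$;
\item for every $\ell\in L\setminus\{0\}$, both coordinates of the $V_1$-component of $\ell$ are non-zero.
\end{enumerate}
\end{pro}

\begin{proof}
Let $F$ be a totally real field of degree $d$, with embeddings $\sigma_1,\ldots,\sigma_d$. Choose a non-square $\delta\in F$ such that $\sigma_j(\delta)>0$ exactly for $j\le k$. For $k<d$ this is possible because $F$ is dense in $F\otimes_\Q\R=\R^d$. For $k=d$ one can take a prime number which is not a square in $F$.

Set $K:=F(\sqrt\delta)$. Then $V:=K\otimes_\Q\R$ is the sum of the algebras $V_j:=K\otimes_{F,\sigma_j}\R$, which are isomorphic to $\R\times\R$ for $j\le k$ and to $\C$ for $j>k$. The lattice $L:=\mathcal O_K$ satisfies (4), since the two coordinates of $V_1$ are embeddings of $K$.

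The unit groups of $K$ and $F$ have ranks $d+k-1$ and $d-1$. Hence there are multiplicatively independent units $\alpha_1,\ldots,\alpha_k$ of $K$ whose norm over $F$ is 1. After squaring them, their components are of the form $(a,a^{-1})$ with $a>0$ in $V_j$ for $j\le k$, and have modulus one in $V_j$ for $j>k$. Multiplication by $\alpha_i$ is thus equal to $e^{z_i}$, for commuting endomorphisms $z_i$ of the form described in (1).

By Dirichlet's theorem the matrix $(w_j(z_i))_{i,j\le k}$ is invertible. Renumbering the $\alpha_i$, we may assume that $(w_j(z_i))_{i,j\le m}$ is invertible too. Let $\ma$ and $\Lambda$ be the spans of $z_1,\ldots,z_m$ over $\R$ and $\Z$. Then (1) and (2) hold. For $\lambda\in\Lambda\setminus\{0\}$, the map $e^\lambda-\Id$ is multiplication by a non-zero element of $K$, which gives (3).
\end{proof}

\medskip

\section{Solvmanifolds without weakly closed geodesics}

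We can now prove our main result.

\begin{teo}\label{teo:A}
For all $r,s\ge1$ with $r+s\ge5$, there is a pseudo-Riemannian solvmanifold of signature $(r,s)$ without weakly closed geodesics. In particular, compact Lorentzian manifolds without weakly closed geodesics exist in every dimension $n\ge5$.
\end{teo}

\begin{proof}
Set $d:=r+s-2$ and choose $d$ signs $\eps,\eps_1,\ldots,\eps_{d-1}$, exactly $r-1$ of which are negative. Let $\ma$, $\Lambda$, $L$ be given by Proposition \ref{pro:lat1}, and let $\mg=\ma\ltimes V$ with $V=\R^d$. We denote by $e_0,\ldots,e_{d-1}$ the standard basis of $V$ and by $\eta_0,\ldots,\eta_{d-1}$ the dual basis. Linear forms on $\ma$ or $V$ are extended by zero to $\mg$.

The subalgebra $\mh:=\ma\ltimes\mathrm{span}(e_1,\ldots,e_{d-1})$ has trace form $w_1+\cdots+w_{d-1}=-w_0\ne0$. Hence $\mg$ is of the form \eqref{eq:lcp}, with $u=e_0$ and $\theta=w_0$.

The linear forms on $\ma$ which vanish at some non-zero point of $\Lambda$ lie on countably many lines of the plane $\ma^*$. We can thus fix $y\in\ma^*$, linearly independent of $\theta$, such that
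\begin{equation}\label{eq:y}
y(\lambda)\neq0\qquad\forall\;\lambda\in\Lambda\setminus\{0\}.
\end{equation}
By Proposition \ref{pro:null},
\begin{equation}\label{eq:gA}
g:=2\,\theta\eta_0+\eps\,y^2+\sum_{i=1}^{d-1}\eps_i\,\eta_i^2
\end{equation}
is a metric of signature $(r,s)$. We will show that $\Gamma\bs G$, with $\Gamma=\Lambda\ltimes L$, has no weakly closed geodesics.

Along a geodesic $c=(b,v)$ of $G$, write $X_i:=\eta_i(X)$, $P_i:=P(e_i)$ and $p_i:=p(e_i)$. From \eqref{eq:gA} we get
\begin{equation}\label{eq:momA}
P_0=\theta(\dot b),\qquad P_i=\eps_iX_i\quad(i\ge1),\qquad\pi=X_0\,\theta+\eps\,y(\dot b)\,y,
\end{equation}
and \eqref{eq:geod} becomes
\begin{equation}\label{eq:geodA}
P_i=p_i\,e^{w_i(b)}\quad(i\ge0),\qquad\dot\pi=-P_0X_0\,\theta-\sum_{i=1}^{d-1}\eps_iP_i^2\,w_i.
\end{equation}
Assume that the projection of $c$ is weakly closed, and let $\kappa,\lambda,\ell$ be as in Lemma \ref{lm:close}. By Corollary \ref{cor:dich} there are two possibilities.

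\textbf{Case 1.} $\kappa=e^{\theta(\lambda)}\ne1$. Then $\lambda\neq0$. Lemma \ref{lm:close} (1) reads
$$p_i\,\big(e^{w_i(\lambda)}-e^{w_0(\lambda)}\big)=0\qquad\forall\;i,$$
so $p_i=0$ for $i\ge1$ by Proposition \ref{pro:lat1} (1). By \eqref{eq:geodA}, $\dot\pi$ is then a multiple of $\theta$. Since $\theta$ and $y$ are linearly independent, \eqref{eq:momA} shows that $y(\dot b)$ is constant. On the other hand, by \eqref{eq:close} this constant is multiplied by $\kappa\ne1$ between $t_1$ and $t_2$, so it is zero. Integrating gives $y(\lambda)=0$, which contradicts \eqref{eq:y}.

\textbf{Case 2.} $\theta(\dot b)=0$ identically. Then $P_0=0$ and $\theta(\lambda)=0$, so $\lambda=0$ by Proposition \ref{pro:lat1} (1).

If $p\neq0$, Lemma \ref{lm:close} (1) gives $\kappa=1$, whence $\pi(t_2)=\pi(t_1)$. However, some $P_i$ with $i\ge1$ is nowhere zero, so for $z_1$ as in Proposition \ref{pro:lat1} (3) we have
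$$\dot\pi(z_1)=-\sum_{i=1}^{d-1}\eps_iw_i(z_1)P_i^2<0,$$
a contradiction.

If $p=0$, Lemma \ref{lm:close} (2) and \eqref{eq:momA} show that $X$ is a non-zero multiple of $e_0$, and hence so is $\ell\in L$. This contradicts Proposition \ref{pro:lat1} (2).
\end{proof}

\begin{ex}\label{ex:five}
Let $K$ be any totally real cubic field, for instance $\Q(\cos\frac{2\pi}7)$, and take all signs positive. Then $\ma$ consists of all trace-free diagonal $3\times3$ matrices, and $\mg$ is the LCP Lie algebra $\mg_{5.33}^{-1,-1}$ of \cite[Table 3]{ABM}. The form $y:=\frac12(w_2-w_1)$ satisfies \eqref{eq:y} by Proposition \ref{pro:lat1} (1). In the coordinates $\rho:=e^{-\theta(b)}$, $y:=y(b)$ and $x_i:=-\eta_i(v)$, the metric \eqref{eq:gA} is exactly \eqref{eq:five}. The lattice acts by
$$\rho\mapsto\frac{\rho}{\sigma_0(\alpha)},\qquad y\mapsto y+\frac12\log\frac{\sigma_2(\alpha)}{\sigma_1(\alpha)},\qquad x_i\mapsto\sigma_i(\alpha)x_i+\sigma_i(\beta),$$
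where $\beta\in\mathcal O_K$ and $\alpha$ runs through a rank two group of totally positive units.
\end{ex}

\begin{remark}
The second unit is needed only in Case 1. If one uses $\alpha_1$ alone and drops the term $\eps y^2$, the same proof shows that there are no closed geodesics. In that case, however, the one-parameter group generated by $z_1$ projects to a weakly closed lightlike geodesic, up to reparametrisation. This is the kind of behaviour found in \cite{ABZ}.
\end{remark}

\medskip

\section{Complete solvmanifolds without closed geodesics}

The metrics of Proposition \ref{pro:null} are incomplete, since the non-zero solutions of $\dot f=f^2$ blow up in finite time. To obtain complete metrics we keep the flat line lightlike, but make it dual to a closed 1-form independent of the Lee form.

\begin{teo}\label{teo:B}
Let $r,s\ge2$, and assume that $r+s\ge8$ or $\{r,s\}=\{2,4\}$. Then there is a geodesically complete pseudo-Riemannian solvmanifold of signature $(r,s)$ without closed or weakly closed geodesics.
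\end{teo}

\begin{proof}
Changing the sign of the metric, we may assume that $r\le s$. We apply Proposition \ref{pro:lat2} with $2\le m\le k\le3$, and set $\mg=\ma\ltimes V$ and $\Gamma=\Lambda\ltimes L$. Let $e_+,e_-$ be the standard basis of $V_1$, with dual basis $\eta_+,\eta_-$. Consider
\begin{equation}\label{eq:gB}
g:=w_1^2-w_2^2+2\,w_2\eta_++\eta_-^2+\eps\,w_3^2+\sum_{j=2}^dg_j.
\end{equation}
Here $\eps=0$ if $m=2$ and $\eps=\pm1$ if $m=3$, and $g_j$ is a non-degenerate form on $V_j$ for which $\ma$ acts by skew-symmetric maps. Explicitly, $g_j$ is the product of the two coordinates for $j\le k$, and plus or minus the Euclidean form for $j>k$. We allow one exception: if $m=3$ and $\eps=1$, we may instead take for $g_3$ the Euclidean form.

The first four terms of \eqref{eq:gB} have signature $(1,3)$. For $d=k$ we thus obtain the following signatures:
\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
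$k$&$m$&$\eps$&$g_3$&Signature\\\hline
2&2&0&none&$(2,4)$\\\hline
3&2&0&indefinite&$(3,5)$\\\hline
3&3&1&indefinite&$(3,6)$\\\hline
3&3&$-1$&indefinite&$(4,5)$\\\hline
3&3&1&Euclidean&$(2,7)$\\\hline
\end{tabular}
\medskip
\end{center}
Each increase of $d$ by one adds $(2,0)$ or $(0,2)$, at our choice. The first row therefore covers $r,s$ even, the second $r,s$ odd, and the third $r$ odd and $s$ even. For $r$ even and $s$ odd, we use the fourth row if $r\ge4$ and the fifth if $r=2$.

We next write down the geodesic equations. Set $b_j:=w_j(b)$, $X_\pm:=\eta_\pm(X)$, $P_\pm:=P(e_\pm)$ and $p_\pm:=p(e_\pm)$. By \eqref{eq:gB} and \eqref{eq:geod},
\begin{equation}\label{eq:momB}
\dot b_2=P_+=p_+e^{b_1},\qquad X_-=P_-=p_-e^{-b_1},
\end{equation}
and
$$\pi=\dot b_1\,w_1+C\,w_2+\eps\,\dot b_3\,w_3,\qquad\hbox{where}\qquad C:=X_+-\dot b_2.$$
A plane $V_j$, $j\ge 2$, on which $\ma$ is $g_j$-skew-symmetric contributes nothing to $P(zX_V)$. Outside the exceptional case, the second equation in \eqref{eq:geod} is thus
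$$\dot\pi=-(P_+X_+-P_-X_-)\,w_1.$$
In the exceptional case the right hand side has the extra term $-(Q_+^2-Q_-^2)\,w_3$, where $Q_\pm=q_\pm e^{\pm b_3}$ are the components of $P|_{V_3}$ and $q_\pm$ are those of $p|_{V_3}$. By Proposition \ref{pro:lat2} (2), in all cases $C$ is constant and
\begin{equation}\label{eq:b1}
\ddot b_1=-P_+(C+P_+)+P_-^2.
\end{equation}
If $m=3$, we also get $\ddot b_3=Q_-^2-Q_+^2$ in the exceptional case, and $\ddot b_3=0$ otherwise.

We claim that $g$ is complete. By \eqref{eq:momB} and \eqref{eq:b1}, the function
$$\dot b_1^2+(C+P_+)^2+P_-^2$$
is constant, so $\dot b_1$ and $\dot b_2=P_+$ are bounded. If $m=3$, then either $\dot b_3$ or $\dot b_3^2+Q_+^2+Q_-^2$ is constant. Hence $\dot b$ and $\pi$ are bounded. On a bounded interval, it follows successively that $b$, $P=p\circ e^b$, $X$, $\dot v=e^bX_V$ and $v$ are bounded. The curve $(c,\dot c)$ thus stays in a compact subset of $TG$ on bounded intervals, which proves the claim.

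By Lemma \ref{lm:complete} it remains to exclude closed geodesics. Assume that $c$ projects to one, and let $\lambda,\ell$ be as in Lemma \ref{lm:close}, with $\kappa=1$.

If $\lambda\neq0$, then $p=0$ by Lemma \ref{lm:close} (1) and Proposition \ref{pro:lat2} (3). Then $\dot b_2=0$ by \eqref{eq:momB}, so $w_2(\lambda)=0$, which contradicts Proposition \ref{pro:lat2} (3). Thus $\lambda=0$ and $\ell=v(t_2)-v(t_1)$.

Now $\dot b_2=p_+e^{b_1}$ has zero integral over $[t_1,t_2]$, so $p_+=0$. Equation \eqref{eq:b1} reduces to $\ddot b_1=P_-^2$, and since $\dot b_1(t_2)=\dot b_1(t_1)$ we get $P_-=0$. Hence $X_-=0$ and $\eta_-(\ell)=0$. By Proposition \ref{pro:lat2} (4) we conclude that $\ell=0$, that is, $\dot v$ has zero integral over $[t_1,t_2]$.

Let $j\ge2$, and let $v_j$ be the $V_j$-component of $v$. If $\ma$ is $g_j$-skew-symmetric, then $g_j(\dot v_j,\cdot)=P\circ e^{-b}|_{V_j}=p|_{V_j}$, so integrating gives $p|_{V_j}=0$. In the exceptional case the components of $\dot v_3$ are $q_\pm e^{\pm2b_3}$, and again $p|_{V_3}=0$. Altogether $p=0$. But then Lemma \ref{lm:close} (2) gives $\ell\neq0$, a contradiction.
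\end{proof}

\begin{ex}
For $m=k=d=2$ the Lie algebra is $\mathfrak e(1,1)\oplus\mathfrak e(1,1)$, and the lattice comes from a totally real quartic field containing a quadratic one. Up to a rescaling of the last coordinate, the metric on the universal cover $\R^6$ is
$$db_1^2-db_2^2+2e^{-b_1}db_2\,dx_1+e^{2b_1}dx_2^2+2\,dx_3\,dx_4 .$$
\end{ex}

\medskip

\section{Low dimensional solvmanifolds}

We finally show that the bound on the dimension in Theorem \ref{teo:A} is sharp for solvmanifolds. We will use a well-known property of Killing fields.

\begin{lm}\label{lm:killing}
Let $\Gamma\bs G$ be a pseudo-Riemannian solvmanifold and let $\ell\in\mg\setminus\{0\}$ satisfy $\exp\ell\in\Gamma$. If the function
$$f_\ell:G\to\R,\qquad f_\ell(x):=g(\Ad_{x^{-1}}\ell,\Ad_{x^{-1}}\ell),$$
has a critical point, then $\Gamma\bs G$ has a closed geodesic.
\end{lm}

\begin{proof}
The right invariant vector field $Y$ defined by $\ell$ is a nowhere vanishing Killing field with $g(Y,Y)=f_\ell$. Thus $\nabla_YY=-\frac12\mathrm{grad}f_\ell$, and $f_\ell$ is invariant under the flow of $Y$. The orbit $t\mapsto\exp(t\ell)x$ of a critical point $x$ is therefore a geodesic, and its projection is 1-periodic.
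\end{proof}

\begin{teo}\label{teo:C}
Every pseudo-Riemannian solvmanifold $\Gamma\bs G$ of dimension $n$ with $1\le n\le4$ has a weakly closed geodesic.
\end{teo}

\begin{proof}
Let $N$ be the nilradical of $G$, with Lie algebra $\mn$, and let $\mz$ be the centre of $\mn$. We use the following facts from \cite[Chapters I--III]{Ra}: the group $G$ is unimodular, $\Gamma$ projects onto a lattice of $G/N$, and $\Gamma$ meets $N$ and its centre in lattices. Thus $L:=\{\ell\in\mz:\exp\ell\in\Gamma\}$ is an $\Ad(\Gamma)$-invariant lattice in $\mz$.

Suppose first that some $\ell\in L\setminus\{0\}$ has a finite $\Ad(\Gamma)$-orbit. Then $f_\ell$ is invariant under a finite index subgroup of $\Gamma$, so it has a maximum and Lemma \ref{lm:killing} applies. This is the case if $G$ is nilpotent or if $\dim\mz=1$.

From now on we assume that no such $\ell$ exists. Then $\dim\mn\le3$ and $\dim\mz\ge2$, so $V:=\mn$ is abelian, of dimension 2 or 3. Since $[\mg,\mg]\subset V$, the centraliser of $V$ is a nilpotent ideal, hence equal to $V$. Therefore $\mg/V$ embeds as an abelian subalgebra of $\mathfrak{sl}(V)$. It has dimension 1, because $n\le4$ and $\mathfrak{sl}(2,\R)$ has no abelian subalgebra of dimension 2.

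We can thus write $\mg=\R D\ltimes V$ as in \S\ref{ss:semi}, where $\Gamma$ is generated by $L$ and an element $\gamma=(D,v_0)$. By our assumption, no eigenvalue of $A:=e^D$ is a root of unity. The characteristic polynomial of $A$ is monic, integral, of degree at most 3 and with constant term $\pm1$. It has no rational root, so it is irreducible, and the eigenvalues of $D$ are simple. If $\dim V=2$ they are real, since otherwise $A$ would have finite order. Consequently, either $D$ is diagonalisable over $\R$, or $V=E\oplus\R e$, where $e$ is an eigenvector and $E$ is an invariant plane on which $D$ has non-real eigenvalues.

We claim that a weakly closed geodesic exists as soon as
\begin{equation}\label{eq:pre}
\nabla_xx\in\R x\qquad\hbox{for some }x\in\mg\setminus V.
\end{equation}
Indeed, after rescaling $x$ we have $\exp x=(D,v_1)$. As $\Id-A$ is invertible, there is $a\in V$ with $v_1+(\Id-A)a=v_0$, which means that $\gamma=(0,a)\exp(x)(0,a)^{-1}$. The curve $t\mapsto(0,a)\exp(tx)$ is a reparametrised geodesic, and $\gamma$ acts on it by $t\mapsto t+1$. This proves the claim.

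Let $\tau\in\mg^*$ be defined by $\tau|_V=0$ and $\tau(D)=1$, and let $\nu\in\mg$ be its $g$-dual. Note that \eqref{eq:koszul} gives $g(\nabla_xx,z)=g(x,[z,x])$. We distinguish three cases.

\textbf{Case 1.} $\nu\notin V$. Since $g(\nabla_\nu\nu,z)=\tau([z,\nu])=0$ for all $z$, \eqref{eq:pre} holds with $x=\nu$.

\textbf{Case 2.} $\nu\in V$, and there are $\xi\in V^*$ and $\alpha\in\R$ with $\xi\circ D=\alpha\xi$ and $\xi(\nu)\neq0$. The extensions of $\xi$ to $\mg$ differ by multiples of $\tau$. As $\tau$ is lightlike and its scalar product with any extension is $\xi(\nu)\neq0$, one of these extensions, say $\mu$, is lightlike. Its dual vector $x$ satisfies $\mu(x)=0$ and $\tau(x)=\xi(\nu)\neq0$. For every $z\in\mg$ we obtain
$$g(\nabla_xx,z)=\mu([z,x])=\alpha\big(\tau(z)\mu(x)-\tau(x)\mu(z)\big)=-\alpha\,\tau(x)\,g(x,z),$$
so \eqref{eq:pre} holds.

\textbf{Case 3.} $\nu\in V$, and $\nu$ is annihilated by every real eigenvector of the transpose of $D$. Then $D$ is not diagonalisable over $\R$, and $\nu\in E$. For a suitable basis $\{\nu,\nu'\}$ of $E$, and real numbers $\alpha,\beta,\omega$ with $\omega\ne0$, we have
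$$e^{-tD}\nu=e^{-\beta t}\big(\cos(\omega t)\,\nu+\sin(\omega t)\,\nu'\big),\qquad De=\alpha e.$$
For $\ell\in V$ set $F_\ell(t):=g(e^{-tD}\ell,e^{-tD}\ell)$, and let $\mathcal C\subset V$ be the open cone of all $\ell$ for which $F_\ell'$ takes both signs. We show that $\mathcal C$ is non-empty. Note that the kernel of $g|_V$ is $V^\perp=\R\nu$. If $g(\nu',\nu')\neq0$, then
$$F_\nu(t)=g(\nu',\nu')\,e^{-2\beta t}\sin^2(\omega t),$$
so $\nu\in\mathcal C$. If $g(\nu',\nu')=0$, then $g(\nu',e)\ne0$ because $\nu'\notin V^\perp$, and
$$F_{\nu+\delta e}(t)=2\delta\,g(\nu',e)\,e^{-(\alpha+\beta)t}\sin(\omega t)+\delta^2g(e,e)\,e^{-2\alpha t}.$$
Thus $\nu+\delta e\in\mathcal C$ for small $\delta\ne0$.

Being a non-empty open cone, $\mathcal C$ contains some $\ell\in L\setminus\{0\}$. Then $F_\ell$ has a critical point. Since $f_\ell(tD,v)=F_\ell(t)$, Lemma \ref{lm:killing} provides a closed geodesic.
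\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} S.~Allout, A.~Belkacem, A.~Zeghib, {\em On closed geodesics in Lorentz manifolds}, Geom. Funct. Anal. {\bf 34} (2024).

\bibitem{ABM} A.~Andrada, V.~del Barco, A.~Moroianu, {\em Locally conformally product structures on solvmanifolds}, arXiv preprint (2023).

\bibitem{DT} A.~Derdzinski, I.~Terek, {\em Compact locally homogeneous manifolds with parallel Weyl tensor}, Adv. Geom. {\bf 24} (2024), 493--503.

\bibitem{DZ} S.~Dumitrescu, A.~Zeghib, {\em G\'eom\'etries lorentziennes de dimension 3: classification et compl\'etude}, Geom. Dedicata {\bf 149} (2010), 243--273.

\bibitem{Fl} B.~Flamencourt, {\em Locally conformally product structures}, Internat. J. Math. {\bf 35} (2024), 2450013.

\bibitem{FJP} J.~L.~Flores, M.~A.~Javaloyes, P.~Piccione, {\em Periodic geodesics and geometry of compact Lorentzian manifolds with a Killing vector field}, Math. Z. {\bf 267} (2011), 221--233.

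\bibitem{Ga84} G.~J.~Galloway, {\em Closed timelike geodesics}, Trans. Amer. Math. Soc. {\bf 285} (1984), 379--388.

\bibitem{Ga86} G.~J.~Galloway, {\em Compact Lorentzian manifolds without closed nonspacelike geodesics}, Proc. Amer. Math. Soc. {\bf 98} (1986), 119--123.

\bibitem{LF} L.~A.~Lyusternik, A.~I.~Fet, {\em Variational problems on closed manifolds}, Dokl. Akad. Nauk SSSR {\bf 81} (1951), 17--18.

\bibitem{Ne} J.~Neukirch, {\em Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{OT} K.~Oeljeklaus, M.~Toma, {\em Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier {\bf 55} (2005), 161--171.

\bibitem{Ra} M.~S.~Raghunathan, {\em Discrete Subgroups of Lie Groups}, Springer, New York, 1972.

\bibitem{Su} S.~Suhr, {\em Closed geodesics in Lorentzian surfaces}, Trans. Amer. Math. Soc. {\bf 365} (2013), 1469--1486.

\bibitem{Ti} F.~J.~Tipler, {\em Existence of closed timelike geodesics in Lorentz spaces}, Proc. Amer. Math. Soc. {\bf 76} (1979), 145--147.

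\end{thebibliography}

\end{document}
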